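\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\tip}{\operatorname{tip}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\gr}{\operatorname{gr}\nolimits}
\newcommand{\AP}{\operatorname{AP}\nolimits}
\newcommand{\grb}{Gr\"obner }
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Ktwo}{{\mathcal K}_2}
\newcommand{\und}{\underline}

\begin{document}

\title[$2$-$d$-determined algebras]
{$2$-$d$-determined algebras: Koszul Ext-algebras and an undecidable converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Marcos proved that an algebra whose reduced \grb basis lies in degrees $2$ and $d$ is $2$-$d$-determined if the tips of degree $d$ define a $d$-Koszul algebra. We show that, for $d\ge 4$, the same hypothesis makes the regraded Ext-algebra a Koszul algebra with a quadratic \grb basis, while for $d=3$ the Ext-algebra need not be finitely generated. The converse of their theorem holds unless two tips have a maximal overlap of length exactly $d+2$. When such overlaps are allowed, there is no effective criterion: over every field and for every $d\ge3$, it is undecidable whether a finite dimensional local algebra with a \grb basis in degrees $2$ and $d$ is $2$-$d$-determined, $2$-$d$-Koszul or $\Ktwo$.
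\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper is about graded algebras with a \grb basis in two degrees, and about how much of their homological behavior can be read from the tips of that basis. We first describe the results and their relation to earlier work. Conventions are collected at the end of the section.

Let $K$ be a field, $\Gamma$ a finite quiver and $\Lambda=K\Gamma/I$, where $I$ is generated by homogeneous elements of length at least $2$. Let $E(\Lambda)=\bigoplus_{n}\Ext^n_\Lambda(\Lambda_0,\Lambda_0)$, and let $E^{n,j}(\Lambda)$ be its component of cohomological degree $n$ and internal degree $j$. For $e\ge2$ put
\[\delta_e(2k)=ke,\qquad \delta_e(2k+1)=ke+1.\]
We fix $d\ge 3$ and write $\delta=\delta_d$. An algebra is \emph{$e$-Koszul} \cite{b,gmmz} if $E^{n,j}=0$ for $j\ne\delta_e(n)$. An algebra with relations in degrees $2$ and $d$ is \emph{$2$-$d$-determined} \cite{gm} if $E^{n,j}=0$ for $j>\delta(n)$, and it is \emph{$2$-$d$-Koszul} if, in addition, its Ext-algebra is finitely generated. An algebra is $\Ktwo$ \cite{cs} if its Ext-algebra is generated in degrees $0$, $1$ and $2$.

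Suppose that the reduced \grb basis of $I$ is $\cG=\cG_2\cup\cG_d$, with $\cG_i$ homogeneous of degree $i$. Green and Marcos \cite[Theorem 18]{gm} proved that $\Lambda$ is $2$-$d$-determined if $K\Gamma/\langle\tip(\cG_d)\rangle$ is $d$-Koszul. They obtained a converse assuming that the whole AGS resolution is minimal \cite[Theorem 20]{gm}. When $\cG_2$ is empty, the converse needs no such assumption, and it is enough to inspect $E^3$ \cite[Theorem 12]{gm}. One would like this to hold in general, and one would like the conclusion to describe the Ext-algebra. We determine how far both aims can be achieved.

Section \ref{bar} contains what we need about the bar construction. In Section \ref{koszul} we prove the following theorem. Its first implication is proved there for \grb bases in any finite number of degrees (Theorem \ref{tight}).

\begin{thm}\label{main}
Suppose that the reduced \grb basis of $I$ is $\cG=\cG_2\cup\cG_d$. If $d=3$, assume also that $\cG_2$ is a \grb basis of the ideal it generates. Then each of the following statements implies the next.
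\begin{enumerate}
\item $K\Gamma/\langle\tip(\cG_d)\rangle$ is $d$-Koszul.
\item $E(\Lambda)$ is generated over $\Lambda_0$ by $E^1\oplus E^{2,d}$. When these generators are given degree $1$, its ideal of relations has a quadratic \grb basis, so that $E(\Lambda)$ is a Koszul algebra.
\item $\Lambda$ is $\Ktwo$.
\item $\Lambda$ is $2$-$d$-Koszul.
\item $\Lambda$ is $2$-$d$-determined.
\item $E^{3,j}(\Lambda)=0$ for $j>d+1$.
\end{enumerate}
If no maximal overlap of tips has length exactly $d+2$, then all six statements are equivalent.
\end{thm}

In Section \ref{automata} we attach algebras to finite automata and compute their Ext-algebras. In Section \ref{undec} we use them to show that the exception $d+2$ cannot be removed, even if (1) is replaced by any other condition that can be checked.

\begin{thm}\label{undecidable}
Fix a field $K$ and $d\ge3$. There is an algorithm that turns an instance of the Post correspondence problem into a finite dimensional local algebra $\Lambda$, given by its reduced \grb basis with coefficients $0,\pm1$, such that the following hold.
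\begin{enumerate}
\item[(a)] $\Lambda$ satisfies the hypotheses of Theorem \ref{main} and statement {\rm(6)}, and all maximal overlaps have length at most $d+2$.
\item[(b)] If the instance has no solution, then $\Lambda$ is $\Ktwo$.
\item[(c)] If the instance has a solution, then $\Lambda$ is not $2$-$d$-determined.
\end{enumerate}
In particular, each of {\rm(3)}, {\rm(4)} and {\rm(5)} is undecidable for these algebras.
\end{thm}

The last result, Theorem \ref{summary}, shows that (1), (3), (4), (5) and (6) are five different conditions for every $d$. It also shows that the extra assumption for $d=3$ is needed: without it, (1) does not imply (4).

The closest earlier work is that of Cassidy and Phan \cite[Section 3]{cp}. They proved that $\Lambda$ is $\Ktwo$ if $\cG_2$, $\cG_d$ and $\cG$ are all \grb bases, $\cG$ has no redundant element, and $K\Gamma/\langle\cG_d\rangle$ is $d$-Koszul. Their proof combines \cite[Theorem 16]{gm} with a theorem of Phan \cite{ph}, and it gives the implication from (1) to (3) with little change. What is new in Theorem \ref{main} is statement (2) and the converse. Statement (2) extends the Koszul property of the regraded Ext-algebra of a $d$-Koszul algebra \cite{gmmz}. It is not a formal consequence of generation in low degrees, since the Ext-algebra of a monomial $\Ktwo$ algebra need not even be $\Ktwo$ \cite{cps}. Other sufficient conditions are due to Conner and Shelton \cite{cos}, for the $\Ktwo$ property, and to Marcos, Solotar and Volkov \cite{msv}, for bounds on degrees.

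Cassidy and Phan asked whether the $d$-Koszul hypothesis in their result is necessary. We show that it is not. They also answered Questions (i) and (ii) of \cite{gm} in the negative, with $d=4$. Their examples have a non-Koszul quadratic part, so they have no \grb basis in degrees $2$ and $4$. Theorem \ref{summary} gives negative answers inside the class considered in \cite[Theorem 18]{gm}, for every $d$.

Undecidability for graded algebras goes back to Anick \cite{a2}. Our construction reduces a homological question to a question about zero divisors, and the zero divisor problem is known to be undecidable in an algebra with a finite \grb basis \cite{im}. The use of infinitely generated kernels over a Koszul dual is familiar from Roos \cite{r}. The difficulty here is to keep the \grb basis in degrees $2$ and $d$, and to make the kernel appear exactly at the bound $\delta$.

We now fix conventions. Paths are composed from left to right, $\ell(p)$ is the length of $p$, and modules are right modules. We use \grb bases as in \cite{g}. An admissible order $>$ is fixed, $\tip(x)$ is the largest path occurring in $x$, and $\cG$ is the reduced \grb basis of $I$. A \emph{tip} means an element of $\tip(\cG)$; no tip is a subpath of another. A path is \emph{normal} if it contains no tip. The normal paths form a basis of $\Lambda$ and of $\Lambda_{mon}=K\Gamma/\langle\tip(\cG)\rangle$.

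An \emph{overlap} of tips $t,t'$ is a path $p=ts=s't'$ with $0<\ell(s')<\ell(t)$. It is \emph{maximal} if $p$ contains no third occurrence of a tip. Suppose that $\cG=\cG_2\cup\cG_d$. An overlap involving a quadratic tip has length $3$ or $d+1$, and an overlap of two tips of length $d$ contains no quadratic tip. Hence, by \cite[Theorem 10.2]{gmmz} (see also \cite[Theorem 12]{gm}), statement (1) holds if and only if every maximal overlap has length at most $d+1$.

\section{The bar construction}\label{bar}

The material of this section is standard; compare \cite{a1,gz,ph}. We arrange it in the form needed later.

Let $\cC$ be the graded dual of the reduced bar complex of $\Lambda$ over $\Lambda_0$. It has a basis consisting of the vertices and the symbols $(p_1|\cdots|p_n)$, where the $p_i$ are composable normal paths of positive length. We call $p_1\cdots p_n$ the \emph{underlying path} of the symbol. The product is concatenation, and the differential is the derivation given by
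\begin{equation}\label{diff}
\partial(p)=\sum_{p',p''}\lambda(p',p'';p)\,(p'|p''),
\end{equation}
where $\lambda(p',p'';p)$ is the coefficient of $p$ in the normal form of $p'p''$. We identify $E=E(\Lambda)$ with the cohomology algebra of $\cC$. Thus Yoneda products are written in the order of paths. For a module $M$, the space $\cE(M)=\Ext_\Lambda(M,\Lambda_0)$ is a right $E$-module, and $\cE(S_v)=vE$ for the simple module $S_v$ at a vertex $v$. The class of an arrow in $E^1$ is denoted by the same letter as the arrow.

For $\Lambda_{mon}$, the differential preserves underlying paths. So its complex is a direct sum of complexes $\cC_p$, one for each path $p$, and $E(\Lambda_{mon})=\bigoplus_pH_p$ with $H_p=H(\cC_p)$. By \cite{a1,ghz}, the dimension of $H^n_p$ is $1$ if $p$ belongs to the set $\AP(n)$ of admissible paths, and $0$ otherwise. We need only the following about these sets. The set $\AP(1)$ consists of the arrows, $\AP(2)$ of the tips, and $\AP(3)$ of the maximal overlaps, and a path in $\AP(4)$ begins and ends with disjoint occurrences of tips. If $p$ is an arrow or a tip, we let $h_p$ be a generator of $H_p$.

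Call a tip \emph{long} if its length is at least $3$. For $e\ge3$, an \emph{$e$-run} is a path of length at least $e$ all of whose subpaths of length $e$ are tips. Every tip contained in an $e$-run has length $e$.

\begin{lemma}\label{mono}
Let $p=p'p''$, where $p'$ ends with the arrow $x$ and $p''$ begins with the arrow $y$.
\begin{enumerate}
\item[(a)] If $xy$ is a tip, then multiplication $H_{p'}\otimes H_{p''}\to H_p$ is bijective.
\item[(b)] If no occurrence of a tip in $p$ contains this occurrence of $xy$, then $H_p=0$.
\item[(c)] If $p$ is an $e$-run, then $H_p=0$ unless $\ell(p)\equiv0$ or $1\pmod e$. In these two cases $H_p$ is one dimensional. It is spanned by $h_{p_1}\cdots h_{p_r}$ whenever $p=p_1\cdots p_r$, where at most one $p_i$ is an arrow and the others are tips.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), every symbol in $\cC_p$ has a bar between $x$ and $y$, so $\cC_p\cong\cC_{p'}\otimes\cC_{p''}$. In case (b), inserting a bar between $x$ and $y$ is a bijection from the symbols without that bar to the symbols with it. So $\cC_p$ is the cone of an isomorphism.

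In case (c), a subpath of $p$ is normal if and only if its length is less than $e$. Hence the complexes of the subpaths of $p$, and the products between them, are those of $K[T]/(T^e)$. The Ext-algebra of this algebra is $K[\alpha,\beta]/(\alpha^2)$, with $\alpha$ and $\beta$ of bidegrees $(1,1)$ and $(2,e)$.
\end{proof}

We return to $\Lambda$. Let $F_p$ be spanned by the symbols whose underlying path has the same length and endpoints as $p$ and is $\ge p$. Define $F_{>p}$ in the same way. Every term of \eqref{diff} has $p'p''\ge p$. So these spaces are subcomplexes, $F_p/F_{>p}=\cC_p$, and $F_pF_q\subset F_{pq}$. Let $F_pE$ be the image of $H(F_p)$ in $E$, and let $\gr E$ be the associated graded algebra. The filtration is finite in each internal degree. Part (b) of the next lemma is Phan's argument \cite{ph}.

\begin{lemma}\label{filt}
\begin{enumerate}
\item[(a)] If $E^{n-1,j}(\Lambda_{mon})=E^{n+1,j}(\Lambda_{mon})=0$, then $E^{n,j}(\Lambda)$ and $E^{n,j}(\Lambda_{mon})$ have the same dimension.
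\item[(b)] If $\cG$ is a finite minimal generating set of $I$ and $\Lambda_{mon}$ is $\Ktwo$, then $\gr E(\Lambda)\cong E(\Lambda_{mon})$ as algebras graded by paths and by cohomological degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the spectral sequence of the filtration.

For (b), let $Z_p$ be the image of $H(F_p)\to H_p$. Then $Z=\bigoplus Z_p$ is a subalgebra of $E(\Lambda_{mon})$, and $\gr E$ is a quotient algebra of $Z$. The spaces $E^n(\Lambda)$ and $E^n(\Lambda_{mon})$ have the same dimension for $n\le2$; for $n=2$ both dimensions are $|\cG|$. So $Z$ contains the generators of $E(\Lambda_{mon})$, and $Z_p=H_p$ for every $p$. By the long exact sequences, all the maps $H(F_{>p})\to H(F_p)$ are injective. Hence $F_pE/F_{>p}E=H_p$.
\end{proof}

In the situation of (b), a nonzero element of $F_pE\setminus F_{>p}E$ has a nonzero image in $H_p$. We call it the \emph{leading class} of the element.

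\section{The Ext-algebra is Koszul}\label{koszul}

We do not yet restrict the degrees of $\cG$. Call $\cG$ \emph{tight} if every maximal overlap of two long tips is exactly one arrow longer than each of them. If $\cG=\cG_2\cup\cG_d$, this is statement (1) of Theorem \ref{main}.

Suppose that $\cG$ is finite. Let $\hat\Gamma$ be the quiver with the same vertices as $\Gamma$ and with one arrow $\hat p$, parallel to $p$, for each arrow and each long tip $p$. We call paths in $\hat\Gamma$ \emph{words}. The word $\omega=\hat p_1\cdots\hat p_r$ has underlying path $\und\omega=p_1\cdots p_r$, and we put $h_\omega=h_{p_1}\cdots h_{p_r}$. A word $\hat p\hat q$ is an \emph{allowed pair} if one of the following holds.
\begin{enumerate}
\item[(A1)] The last arrow of $p$, followed by the first arrow of $q$, is a tip.
\item[(A2)] $p$ is a long tip and $pq$ is a run.
\end{enumerate}
Otherwise it is a \emph{forbidden pair}. A word is \emph{allowed} if it contains no forbidden pair.

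\begin{lemma}\label{basis}
If $\cG$ is finite and tight, then the elements $h_\omega$, with $\omega$ allowed, form a basis of $E(\Lambda_{mon})$. In particular, $\Lambda_{mon}$ is $\Ktwo$.
\end{lemma}

\begin{proof}
Cut a path $p$ of positive length in the middle of each occurrence of a quadratic tip. By Lemma \ref{mono}(a), $H_p$ is the tensor product of the spaces attached to the pieces.

Let $q$ be a piece with $\ell(q)>1$ and $H_q\neq0$. By Lemma \ref{mono}(b), any two consecutive arrows of $q$ lie in an occurrence of a tip, and this tip is long. List the occurrences of tips in $q$ from left to right. The first begins $q$, the last ends $q$, and any two consecutive ones form a maximal overlap. By tightness, $q$ is a run.

By Lemma \ref{mono}(c), it follows that $H_p\ne0$ exactly when every piece is an arrow, a run $t_1\cdots t_k$, or a run $t_1\cdots t_kx$, where the $t_i$ are long tips and $x$ is an arrow. These factorizations are unique, and the corresponding product spans $H_p$. They are exactly the factorizations given by allowed words: the pairs of type (A1) lie between pieces, and the pairs of type (A2) lie within pieces.
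\end{proof}

\begin{thm}\label{tight}
Suppose that $\cG$ is finite and tight, and that it generates $I$ minimally.
\begin{enumerate}
\item[(a)] $\gr E(\Lambda)\cong E(\Lambda_{mon})$, and the AGS resolution of $\Lambda_0$ is minimal.
\item[(b)] There is a surjection $\pi\colon K\hat\Gamma\to E(\Lambda)$ taking the arrows to a basis of $E^1\oplus\bigoplus_{j\ge3}E^{2,j}$. For a suitable admissible order, the tips of the reduced \grb basis of $\ker\pi$ are the forbidden pairs.
\item[(c)] If all long tips have the same length, then this \grb basis is quadratic, and $E(\Lambda)$ is Koszul for the length grading of $K\hat\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
The isomorphism in (a) follows from Lemmas \ref{filt}(b) and \ref{basis}. The $n$th term of the AGS resolution has one generator for each path in $\AP(n)$ \cite[Propositions 5 and 6]{gm}. This number is $\dim E^n(\Lambda)$, so the resolution is minimal.

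For (b), choose a bihomogeneous element $\pi(\hat p)\in F_pE$ with leading class $h_p$. By (a) and Lemma \ref{basis}, the allowed words map to a basis of $E$. Moreover, each $F_pE$ is spanned by the images of the allowed words whose underlying paths are $\geq p$ and have the same length and endpoints as $p$.

Define $\omega\succ\omega'$ if one of the following holds:
\begin{itemize}
\item $\ell(\und\omega)>\ell(\und{\omega'})$;
\item $\ell(\und\omega)=\ell(\und{\omega'})$ and $\und\omega<\und{\omega'}$;
\item $\und\omega=\und{\omega'}$ and, at the first place where the words differ, the letter of $\omega$ has the shorter underlying path.
\end{itemize}
This total order is compatible with multiplication. Only finitely many words have an underlying path of a given length, so the order is admissible.

Let $\omega=\hat p\hat q$ be a forbidden pair. Since $\pi(\omega)\in F_{pq}E$, the kernel of $\pi$ contains an element
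\begin{equation}\label{rel}
\omega-\sum\lambda_{\omega'}\,\omega',
\end{equation}
where each $\omega'$ is allowed, has the same bidegree as $\omega$, and satisfies $\und{\omega'}\ge pq$. We claim that $\omega\succ\omega'$. This is clear if $\und{\omega'}>pq$, so suppose that $\und{\omega'}=pq$. Since (A1) fails for $\omega$, the path $pq$ contains no quadratic tip. Since $\omega'$ is allowed, $pq$ is a run and $\omega'$ begins with a long tip. Since (A2) fails for $\omega$, the path $p$ is an arrow. This proves the claim.

Thus \eqref{rel} has tip $\omega$. The allowed words are linearly independent modulo $\ker\pi$, so the elements \eqref{rel} form its reduced \grb basis.

For (c), let $d$ be the length of the long tips. A word made of $a$ arrows and $b$ long tips has bidegree $(a+2b,\,a+db)$. Since $d\ne2$, the bidegree determines $a$ and $b$. So every word in \eqref{rel} has two letters. An algebra with a quadratic \grb basis is Koszul \cite{gh,pr}.
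\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $\cG_2$ is a \grb basis of the ideal it generates. For $d=3$ this is assumed. For $d\ge4$ it holds because overlaps of quadratic tips have length $3$, and only $\cG_2$ can be used to reduce them. The elements of $\cG_d$ have distinct tips and are combinations of paths that are normal for $\cG_2$. So they are linearly independent modulo $\langle\cG_2\rangle$, and $\cG$ generates $I$ minimally. By Theorem \ref{tight}, (1) implies (2).

Clearly (2) implies (3). A product of $a$ elements of $E^1$ and $b$ elements of $E^2$ has internal degree at most $a+db\le\delta(a+2b)$, so (3) implies (4). By definition, (4) implies (5) and (5) implies (6).

Suppose now that no maximal overlap has length $d+2$ and that (1) fails. Let $j$ be the least length greater than $d+1$ of a maximal overlap. Then $d+3\le j<2d$. We have $E^{3,j}(\Lambda_{mon})\neq0$ and $E^{2,j}(\Lambda_{mon})=0$.

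Suppose that $p\in\AP(4)$ has length $j$. It begins and ends with disjoint tips, and one of them is quadratic because $j<2d$. By Lemma \ref{mono}(a), deleting the first or the last arrow of $p$ leaves an element of $\AP(3)$. This is a maximal overlap of length $j-1>d+1$, contrary to the choice of $j$. Hence $E^{4,j}(\Lambda_{mon})=0$. By Lemma \ref{filt}(a), $E^{3,j}(\Lambda)\ne0$, and (6) fails.
\end{proof}

\section{Algebras attached to an automaton}\label{automata}

Let $\Sigma_0$ be a finite alphabet, and let $\theta$ be a partially defined, length preserving map on the nonempty words over $\Sigma_0$. We call $\theta$ \emph{automatic} if the pairs $(z,\theta(z))$, read as words over $\Sigma_0\times\Sigma_0$, are exactly the words accepted by a finite automaton. Fix such a $\theta$, and a complete deterministic automaton for it, with set of states $Q_0$, initial state $q_0$ and transition function $\tau$. A word $z$ is \emph{periodic} if $\theta^k(z)=z$ for some $k\ge1$.

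We first construct a quadratic algebra $C$ with an element whose annihilator records the periodic words. Add a new letter and two new states:
\[\Sigma=\Sigma_0\cup\{\#\},\qquad Q=Q_0\cup\{\iota,\phi\}.\]
Let $\Delta$ be the quiver with two vertices $u$ and $v$, a loop $y$ at $u$ and a loop $\bar y$ at $v$ for each $y\in\Sigma$, and an arrow $q\colon u\to v$ for each $q\in Q$. A word $z$ over $\Sigma$ gives a path $z$ at $u$ and a path $\bar z$ at $v$. Let $C$ be the quotient of $K\Delta$ by the following relations, where $q\in Q_0$ and $y\in\Sigma_0$:
\begin{gather*}
q\bar y=\sum_{x\in\Sigma_0}x\,\tau\big(q,(y,x)\big),\qquad
q\bar\#=\begin{cases}-\#\phi&\text{if $q$ is accepting,}\\ 0&\text{otherwise,}\end{cases}\\
\iota\bar y=y\iota,\qquad \phi\bar y=y\phi,\qquad \iota\bar\#=\#\phi,\qquad \phi\bar\#=\#\phi .
\end{gather*}
These rules move an arrow of $Q$ to the right, and their left sides do not overlap. So $C$ has a basis consisting of the paths $z$, $\bar z$ and $zq$, which we call \emph{standard}. In particular, $A=vC$ is the free algebra on the loops $\bar y$. Put
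\[\eta=\iota+q_0,\qquad N=\{f\in A\mid \eta f=0\}.\]

\begin{lemma}\label{ann}
The right $A$-module $N$ is free, with one generator of degree $n+1$ for each cycle of $\theta$ on words of length $n$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the linear extension of $\theta$, with $\Theta(z)=0$ when $\theta(z)$ is undefined. Let $z$ be a word over $\Sigma_0$ and $z'$ a word over $\Sigma$. Then $\eta\bar z$ is $z\iota$ plus a sum of standard paths ending in $Q_0$, and
\[\eta\,\bar z\,\bar\#\,\bar z'=(z-\Theta(z))\,\#\,z'\phi .\]
Comparing the terms that end in $\iota$ and in $\phi$, we find that $N=\overline{\ker(1-\Theta)}\;\bar\#A$.

A vector fixed by $\Theta$ lies in the image of every power of $\Theta$, so it is supported on periodic words. These words are permuted by $\Theta$. Hence the sums over the cycles form a basis of $\ker(1-\Theta)$.
\end{proof}

For a standard path $p$, put $g_p=\sum_{p'}\langle p',p\rangle\,p'\in K\Delta$, where $\langle p',p\rangle$ is the coefficient of $p$ when the path $p'$ is expanded in $C$. These coefficients are $0$ or $\pm1$, because the automaton is deterministic. We have $g_z=z$ and $g_{\bar z}=\bar z$, and $g_{zq}-zq$ is a combination of paths $z'q'\bar z''$ with $z'$ a proper prefix of $z$.

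Let $R_n$ be the span of the $g_p$ with $\ell(p)=n$. If the paths are taken to be orthonormal, then $R_n$ is the orthogonal of the degree $n$ part of the defining ideal of $C$. This ideal is quadratic. Writing $V$ for the span of the arrows of $\Delta$, we get
\begin{equation}\label{inter}
R_n=\bigcap_{i=0}^{n-e} V^iR_eV^{n-e-i}\qquad (n\ge e\ge2).
\end{equation}
Taking $R_e$ as a space of relations imitates Berger's antisymmetrizer algebras \cite{b}, where $C$ is an exterior algebra.

Now let $e\in\{2,d\}$. Enlarge $\Delta$ to a quiver $\Gamma$ by adding a path
\[o_1\xrightarrow{a_1}o_2\xrightarrow{a_2}\cdots\xrightarrow{a_d}o_{d+1}=o,\]
an arrow $m\colon o\to v$, and an arrow $w_y\colon o\to u$ for each $y\in\Sigma$. Put $\epsilon_q=1$ for $q\in\{\iota,q_0\}$, and $\epsilon_q=0$ for the other states. Let $\Lambda(\theta,e)$ be the quotient of $K\Gamma$ by the set $\cG$ of the following elements, where $x,y\in\Sigma$ and $q\in Q$.
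\begin{enumerate}
\item[(R1)] $w_yx$ and $w_yq+\epsilon_qm\bar y$.
\item[(R2)] $g_p$, for each standard path $p$ of length $e$.
\item[(R3)] $a_1\cdots a_d$, \ $a_2\cdots a_dw_y$, \ and $a_i\cdots a_dm\bar z$ for $3\le i\le e+1$ and $\ell(z)=i-2$.
\end{enumerate}
For $i=d+1$, the last path is $m\bar z$. The three families have degrees $2$, $e$ and $d$. The algebra is finite dimensional, because all products of $e$ loops vanish.

Order paths by length and then lexicographically from the left. We take the loops at $u$ to be larger than the arrows in $Q$, and each $w_y$ to be larger than $m$. Then $\tip(g_p)=p$, and the tips in (R1) are $w_yx$ and $w_yq$.

\begin{prop}\label{gb}
The set $\cG=\cG_2\cup\cG_d$ is a reduced \grb basis, and so are $\cG_2$ and $\cG_d$. The maximal overlaps of length greater than $d+1$ are the paths $a_1\cdots a_dm\bar y$, which have length $d+2$.
\end{prop}

\begin{proof}
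No tip is a subpath of another, and the remaining terms of the relations are normal. By the diamond lemma \cite{bg,g}, we must check the following for each overlap $p=\tip(g)s=s'\tip(g')$: the element $gs-s'g'$ is a combination of multiples of relations whose tips are smaller than $p$. There is nothing to check when $g$ and $g'$ are both paths.

Suppose that $g$ and $g'$ are both in (R2). Then $p$ is standard. By \eqref{inter}, $g_p$ is a combination of right multiples of elements of (R2), and these multiples have distinct tips. The largest of them is $gs$, and it has coefficient $1$. In the same way, $g_p$ is $s'g'$ plus a combination of smaller left multiples. Subtracting the two expressions gives what is required.

The tip of a relation that is not a path ends in $Q$, and arrows of $Q$ occur in tips only in the last position. So only two kinds of overlap remain.
\begin{itemize}
\item If $p=a_2\cdots a_dw_yq$, then $gs-s'g'=-\epsilon_qa_2(a_3\cdots a_dm\bar y)$. This is a smaller multiple of a path in (R3).
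\item If $p=w_yzq$ with $\ell(z)=e-1$, then $gs-s'g'$ is a combination of paths $w_yz'q'\bar z''$ smaller than $p$. If $z'$ is nonempty, such a path is a multiple of some $w_yx$. Otherwise it reduces by (R1) to $-\epsilon_{q'}m\bar y\bar z''$, and $\bar y\bar z''$ is in (R2).
\end{itemize}
Thus $\cG$ is a \grb basis. Overlaps within $\cG_2$ were resolved using only $\cG_2$, and overlaps within $\cG_d$ using only $\cG_d$. So these sets are \grb bases as well.

Finally, consider an overlap of two tips of length $d$. If it starts at $o_1$, it is $a_1\cdots a_dw_y$ or it begins with $a_1\cdots a_dm\bar y$. Since $a_2\cdots a_dm$ is not a tip, these two paths are the maximal ones. No such overlap starts at $o_2$. Any other can occur only when $e=d$. It is then a standard path or a subpath of some $a_3\cdots a_dm\bar z$, and in both cases it is a $d$-run.
\end{proof}

Write $\Lambda=\Lambda(\theta,e)$ and $E=E(\Lambda)$. Let $\Lambda'$ be obtained from $\Lambda$ by deleting the vertices $o_1$ and $o_2$, and let $B=K\Delta/\langle R_e\rangle$. No arrow leaves the quiver of $\Lambda'$ or the quiver of $B$. Hence $E(\Lambda')$ and $E(B)$ are the sums of the spaces $v'E$ over their respective vertices $v'$. By Proposition \ref{gb}, Theorems \ref{main} and \ref{tight} apply to $\Lambda'$. In particular, $\Lambda'$ is $\Ktwo$ and $2$-$d$-determined, and $\gr E(\Lambda')\cong E(\Lambda'_{mon})$.

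The algebra $B$ is $e$-Koszul, by Proposition \ref{gb} and \cite[Theorem 12]{gm}. We use the following description of the Ext-algebra of an $e$-Koszul algebra \cite[Theorem 9.1]{gmmz}. Let $B^!=K\Delta/\langle R_e^\perp\rangle$. Then $E^n(B)=B^!_{\delta_e(n)}$, and the product is that of $B^!$, up to signs depending on the degrees, if $e=2$ or one of the factors has even degree. By \eqref{inter}, the algebras $B^!$ and $C$ agree in degrees $0$ and $1$ and in all degrees $\ge e$. Therefore
\[E^n(B)=C_{\delta_e(n)},\qquad vE^n=A_{\delta_e(n)}.\]
Consider the right $E$-module $\cN=\{c\in vE\mid mc=0\}$.

\begin{lemma}\label{kernel}
Let $n\ge1$. If $e=2$ or $n$ is odd, then $\cN^n=\bigoplus_{y\in\Sigma}\bar y\,N_{\delta_e(n)-1}$. In all other degrees $\cN$ is zero. In particular, $\cN^0=\cN^1=0$.
\end{lemma}

\begin{proof}
By \eqref{diff} and (R1), we have $\partial(m\bar y)=(m|\bar y)-(w_y|\iota)-(w_y|q_0)$. So $m\bar y=w_y\eta$ in $E$.

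Suppose that $e=2$ or $n$ is odd. An element $c\in vE^n$ is uniquely a sum $\sum_y\bar yc_y$ with $c_y\in vE^{n-1}=A_{\delta_e(n)-1}$. Then
\[mc=\sum_yw_y(\eta c_y),\]
and $\eta c_y$ can be computed in $C$. If $\eta c_y\ne0$, its leading class lies in some $H_{p_y}$, where $p_y$ starts at $u$. The arrow $w_y$ followed by any arrow is a tip. So, by Lemma \ref{mono}(a), the element $w_y(\eta c_y)$ has a nonzero leading class in $H_{w_yp_y}$. The paths $w_yp_y$ are distinct. Hence $mc=0$ if and only if all the $c_y$ lie in $N$.

Suppose that $e=d$ and $n=2k>0$. A nonzero element $c\in vE^n$ has its leading class in some $H_{\bar z}$ with $\ell(z)=kd$. The path $m\bar z$ is a $d$-run. By Lemma \ref{mono}(c), we have $h_mH_{\bar z}\ne0$, and so $mc\ne0$.

Finally, $\cN^0=0$ because $m\ne0$, and $\cN^1=0$ because $N_0=0$.
\end{proof}

\begin{prop}\label{ext}
Both algebras $\Lambda(\theta,d)$ and $\Lambda(\theta,2)$ satisfy $E^{3,j}=0$ for $j>d+1$. Both are $\Ktwo$ if $\theta$ has no periodic word. Suppose that $\theta$ has a periodic word.
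\begin{enumerate}
\item[(a)] $\Lambda(\theta,d)$ is not $2$-$d$-determined. If $n_0$ is the least length of a periodic word, then the bound $\delta$ first fails in cohomological degree $2k+3$, where $k$ is the least integer with $kd>n_0$.
\item[(b)] $\Lambda(\theta,2)$ is $2$-$d$-determined but not $\Ktwo$. It is $2$-$d$-Koszul if and only if there are only finitely many periodic words.
\end{enumerate}
\end{prop}

\begin{proof}
It remains to compute $o_1E$ and $o_2E$. The second syzygy of $S_{o_2}$ is spanned by the paths $a_3\cdots a_dw_y$. Each of them is annihilated by all arrows, by (R1) and (R3). So this syzygy is a sum of copies of $S_u$, placed in degree $d$. Hence $o_2E^{\ge2}$ is a sum of copies of $uE$, shifted by the bidegree $(2,d)$.

The second syzygy of $S_{o_1}$ has the basis $a_2\cdots a_d$, $a_2\cdots a_dm$. It is the shift by $d$ of the two dimensional module $X$ with top $S_o$ and socle $S_v$ that is given by the arrow $m$. So $o_1E^{\geq2}$ is $\cE(X)$, shifted by $(2,d)$. In the long exact sequence of $0\to S_v\to X\to S_o\to0$, the connecting map is left multiplication by $\pm m$. We obtain an exact sequence of right $E$-modules
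\begin{equation}\label{ses}
0\to oE/mE\to\cE(X)\to\cN\to0.
\end{equation}
Here $\cN^n$ contributes to $\cE^n(X)$ in internal degree $\delta_e(n)+1$.

We first consider degrees. Since $\Lambda'$ is $2$-$d$-determined and $\delta(n+2)=\delta(n)+d$, only $\cN$ can violate the bound. Precisely, the bound fails in $E^{n+2}$ if and only if $\cN^n\ne0$ and $\delta_e(n)+1>\delta(n)$. As $\cN^1=0$, it holds in $E^3$. If $e=2$ it always holds, because $n+1\le\delta(n)$ for $n\geq2$. If $e=d$, then by Lemma \ref{kernel} it fails exactly in the degrees $2k+3$ with $N_{kd}\ne0$. By Lemma \ref{ann}, this proves (a).

We now consider generation. Let $E_+=E^{\ge1}$. Generators of $E_+$ as a right ideal generate $E$ as an algebra over $\Lambda_0$. If $\cN=0$, then $\cE(X)$ is generated in degree $0$, by \eqref{ses}. Since $\Lambda'$ is $\Ktwo$, the right ideal $E_+$ is then generated in degrees $1$ and $2$, and $\Lambda$ is $\Ktwo$. In the same way, if $\cN$ is finitely generated, then so is $E$.

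Conversely, suppose that $E$ is generated in degrees at most $r$. Then the right module $o_1E^{\ge2}$ is generated in degrees at most $r+1$. So $\cN$ is generated in degrees at most $r-1$, and for $r=2$ this forces $\cN=0$. When $e=2$, we have $vE=A$, and $\cN$ is a sum of $|\Sigma|$ shifted copies of $N$. The remaining assertions now follow from Lemma \ref{ann}.
\end{proof}

\section{Undecidability of the $2$-$d$-determined property}\label{undec}

An instance of the Post correspondence problem is a finite list of pairs $(\alpha_i,\beta_i)$ of nonempty words. A solution is a nonempty sequence $i_1,\dots,i_r$ with $\alpha_{i_1}\cdots\alpha_{i_r}=\beta_{i_1}\cdots\beta_{i_r}$. No algorithm decides whether a solution exists \cite{po}.

\begin{lemma}\label{pcp}
From an instance one can compute an automaton for an automatic map $\theta$ with the following property. If the instance has no solution, then $\theta$ has no periodic word. Otherwise $\theta$ has infinitely many periodic words.
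\end{lemma}

\begin{proof}
Let $\Sigma_0$ be the set of triples $(i,\alpha,\beta)$, where $\alpha$ is a suffix of $\alpha_i$ and $\beta$ is a suffix of $\beta_i$. Empty suffixes are allowed. For a nonempty word $z$ over $\Sigma_0$, let its \emph{top} be the concatenation of the second entries of its letters, and let its \emph{bottom} be the concatenation of the third entries.

If the top and the bottom are nonempty and begin with the same symbol, let $\theta(z)$ be obtained by erasing these two symbols from the triples in which they lie. If the top and the bottom are both empty, let $\theta(z)$ be obtained by \emph{resetting} each letter with first entry $i$ to $(i,\alpha_i,\beta_i)$. Otherwise leave $\theta(z)$ undefined. A finite automaton can check the relation $z'=\theta(z)$ letter by letter. It need only remember which of the two erasures it has seen, which symbols were erased, and whether it is reading a reset.

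An erasure shortens the top, so every cycle contains a reset. After a reset, the next reset is reached if and only if the sequence of first entries is a solution. So cycles correspond to solutions. Finally, every repetition of a solution is again a solution.
\end{proof}

We next pass to local algebras. Let $\Lambda=K\Gamma/I$ have a reduced \grb basis $\cG_2\cup\cG_d$ for a length-lexicographic order. Let $\Lambda^\flat=K\cdot1\oplus\Lambda_{\ge1}$, a subalgebra of $\Lambda$. It is a quotient of the free algebra on the arrows of $\Gamma$. Its reduced \grb basis is obtained by adding to $\cG_2$ all products of two arrows that are not composable, since the resulting normal words form a basis of $\Lambda^\flat$. The overlaps of tips of length $d$ are unchanged. If $\cG_2$ or $\cG_d$ is a \grb basis, then so is its counterpart for $\Lambda^\flat$.

\begin{lemma}\label{local}
Each of the statements {\rm(1)} and {\rm(3)--(6)} of Theorem \ref{main} holds for $\Lambda^\flat$ if and only if it holds for $\Lambda$.
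\end{lemma}

\begin{proof}
For (1) this has just been observed. The complex $\cC(\Lambda^\flat)$ is spanned by all symbols $(p_1|\cdots|p_n)$, whether or not the paths are composable. Cut each symbol at the places where they are not. This respects the differential, and gives
\[E(\Lambda^\flat)_+=\bigoplus s_1E(\Lambda)_+t_1\otimes\cdots\otimes s_rE(\Lambda)_+t_r .\]
The sum is over all $r\ge1$ and all vertices $s_i,t_i$ with $t_i\ne s_{i+1}$ for $i<r$.

The summands with $r\ge2$ are spanned by products of elements of $E(\Lambda)_+$. They form an ideal, and the quotient by this ideal is $E(\Lambda)_+$. So the graded space $E_+/E_+^2$ is the same for both algebras. The statements on degrees follow from the inequality $\delta(n)+\delta(n')\le\delta(n+n')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undecidable}]
Take $\theta$ from Lemma \ref{pcp}, and let $\Lambda=\Lambda(\theta,d)^\flat$. Its \grb basis is computed from the automaton by (R1)--(R3). Parts (a), (b) and (c) follow from Propositions \ref{gb} and \ref{ext} and Lemma \ref{local}. Since (3) implies (4) and (4) implies (5), each of these statements holds for $\Lambda$ exactly when the instance has no solution.
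\end{proof}

The instances without a solution do not form a recursively enumerable set. So Theorem \ref{undecidable} shows more: no sufficient condition for (5) that can be certified by a finite computation is also necessary in this class.

The following theorem records how the statements of Theorem \ref{main} differ.

\begin{thm}\label{summary}
Fix a field $K$ and $d\ge3$. There are finite dimensional local algebras that satisfy the hypotheses of Theorem \ref{main} and have each of the following properties.
\begin{enumerate}
\item[(a)] $\Lambda$ is $\Ktwo$, and $\cG_d$ is a \grb basis, but neither $K\Gamma/\langle\tip(\cG_d)\rangle$ nor $K\Gamma/\langle\cG_d\rangle$ is $d$-Koszul.
\item[(b)] $\Lambda$ is $2$-$d$-Koszul but not $\Ktwo$.
\item[(c)] $\Lambda$ is $2$-$d$-determined, but $E(\Lambda)$ is not finitely generated.
\item[(d)] For a prescribed $r$, we have $E^{n,j}(\Lambda)=0$ whenever $n\le r$ and $j>\delta(n)$, but $\Lambda$ is not $2$-$d$-determined.
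\end{enumerate}
Moreover, consider the finite dimensional local algebras with reduced \grb basis $\cG_2\cup\cG_3$ such that $K\Gamma/\langle\tip(\cG_3)\rangle$ is $3$-Koszul. Some of them are not $2$-$3$-Koszul, and it is undecidable which ones are.
\end{thm}

\begin{proof}
By Lemma \ref{local} and the remarks before it, we may work with quivers. We apply Propositions \ref{gb} and \ref{ext}.

For (a), take $\Lambda(\theta,d)$ with $\theta$ nowhere defined. The reduced \grb basis $\cG_d$ has a maximal overlap of length $d+2$, both here and in the local algebra. So neither quotient is $d$-Koszul, by \cite[Theorem 12]{gm}.

For (b), take $\Lambda(\theta,2)$, where $\theta$ fixes one word and is undefined on all others. For (c), take $\Lambda(\theta,2)$ with $\theta$ the identity. For (d), take $\Lambda(\theta,d)$, where $\theta$ fixes one word of length $rd$ and is undefined on all others.

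For the last assertion, start with the part of $\Lambda(\theta,2)$ on the vertices $o$, $u$ and $v$. Its relations are (R1) and (R2), and it is Koszul. Add a vertex $o'$, an arrow $a\colon o'\to o$, and the relations $aw_y$ and $am\bar y$ for $y\in\Sigma$. The only new overlaps that are not overlaps of two monomial relations are among the paths $aw_yq$. They reduce to zero by means of $am\bar y$. So we have a reduced \grb basis in degrees $2$ and $3$. The cubic tips $am\bar y$ do not overlap each other, so they define a $3$-Koszul algebra.

The first syzygy of $S_{o'}$ is a shift of $X$. So $o'E_+$ is a shift of $\cE(X)$. By \eqref{ses} and Lemmas \ref{kernel} and \ref{ann}, the Ext-algebra is finitely generated if and only if $\theta$ has only finitely many periodic words. Now apply Lemma \ref{pcp}.
\end{proof}

Part (a) answers the question at the end of \cite{cp}. A finite dimensional local algebra that is not a field has infinite global dimension, so parts (c) and (b) answer Questions (i) and (ii) of \cite{gm} within the present class. Two problems are left open.

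\medskip
\noindent{\bf Questions}: Let $\Lambda$ satisfy the hypotheses of Theorem \ref{main}.
\begin{enumerate}
\item[(i)] If $\Lambda$ is $\Ktwo$, must the regraded algebra $E(\Lambda)$ be Koszul?
\item[(ii)] If $\Lambda$ is commutative, can one decide whether it is $2$-$d$-determined?
\end{enumerate}

\end{document}
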